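\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Covariant actions for quantum extensions\\ of the Kruskal space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the effective theory of Ashtekar, Olmedo and Singh (AOS), the Schwarzschild singularity gives way to a transition surface between a trapped and an anti-trapped region, whose horizons have nearly equal areas. They asked whether this theory follows from a covariant action. We show that the answer turns on a conserved charge. If all fields are static and regular, as is automatic in a purely metric theory, the Wald entropies of the two horizons must vary in opposite directions. No such theory can contain the AOS family and approximate general relativity at both horizons. If the quantum parameters are conserved charges, an action does exist. We give one that is smooth across the transition surface, has an Einstein limit on both sides, and reproduces the AOS metrics exactly. The same construction yields an improved extension, governed by Einstein's equations outside a core. It has exactly Schwarzschild exteriors, is causally geodesically complete, and obeys a mass independent curvature bound. The transition surface and the bound persist in exact solutions with accreting null dust. The actions are constructed for this purpose and are not derived from loop quantum gravity.
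\end{abstract}

\section{Introduction}
\label{s1}

A satisfactory resolution of the Schwarzschild singularity has to meet competing demands. Quantum effects must be strong enough to stop the growth of curvature, yet negligible wherever curvature is small. In a bouncing geometry the second demand applies twice, once before the bounce and once after it. One would also like the geometry to solve covariant equations, so that one can ask how it responds to matter.

The quantum extension of Kruskal space-time found in \cite{aos} and reviewed in \cite{review} does very well on the first two counts. The singularity is replaced by a space-like transition surface $\T$, where the curvature is Planckian and, to leading order, independent of the mass. The trapping horizon in its past and the anti-trapping horizon in its future have almost the same area. However, the review points out three limitations. No covariant action is known to produce the effective equations. The exterior is not asymptotically flat in the standard sense. And the model contains no matter.

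Much has since been learned about covariance in spherical symmetry. There are covariant Hamiltonians with bouncing solutions \cite{abv,zlmy}, procedures that reconstruct a dynamics from a given family of static metrics \cite{zc}, and purely metric four-dimensional actions for wide classes of regular black holes and black bounces \cite{bcr,mazza}. One might therefore expect that any bouncing family can be given an action. We will see that this expectation fails once one requires a single smooth Lagrangian with an Einstein limit on \emph{both} sides of $\T$. We then show what has to be added to meet this requirement.

In Section \ref{s2} we derive the obstruction (Theorem \ref{t1}). It holds for any finite number of derivatives, and applies to every family in which the two horizons grow together. In Section \ref{s3} we overcome it by a conserved charge and obtain an action for the AOS equations (Theorem \ref{t2}). In Section \ref{s4} we use the same construction to remove the other two limitations while keeping the causal structure, the equality of horizon areas and the universal curvature bound (Theorem \ref{t3}). Section \ref{s5} discusses what remains open.

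We use signature $-,+,+,+$, set $c=\hbar=1$, and express masses as lengths. A spherically symmetric metric is written $g=h+R^2\dd\Omega^2$. The scalar curvatures of $g$ and of the 2-metric $h$ are $R_{(4)}$ and $\cR$. Subscripts $z,\mu,v$ denote partial derivatives.

\section{The two horizons of a quantum extension}
\label{s2}

We first cast the effective geometries in a common form. We then relate their two horizons and compare the result with the literature.

\subsection{The framework}
\label{s2.1}

All the vacuum metrics we consider can be written as
\begin{equation}\label{metric}
\dd s^2=-H^2w\,\dd t^2+\frac{\dd z^2}{w}+r^2\dd\Omega^2 ,
\end{equation}
where $H>0$, $r>0$ and $w$ are smooth functions of $z$ and of some parameters. The function $w$ has two simple zeros $z_-<z_+$ and is negative between them. That region is a diamond in the Penrose diagram, and in it $z$ decreases to the future. The trapping horizon is at $z_+$ and the anti-trapping horizon at $z_-$. Their bifurcation spheres $\Sigma_+$ and $\Sigma_-$ are the past and future vertices of the diamond. We denote their areas by $A_\pm$. The surface gravities of $\xi=\partial_t$ are $\kappa_\pm=\frac12H|w_z|$, evaluated at $z_\pm$.

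The AOS equations \cite{aos,review}, with constant quantum parameters $\delta_b,\delta_c$ and Barbero-Immirzi parameter $\gamma$, are
\begin{gather}
\dot b=-\frac12\Big(\frac{\sin\delta_bb}{\delta_b}+\frac{\gamma^2\delta_b}{\sin\delta_bb}\Big),\qquad
\dot c=-2\,\frac{\sin\delta_cc}{\delta_c},\qquad \dot p_c=2p_c\cos\delta_cc,\nonumber\\
\Big(\frac{\sin\delta_bb}{\delta_b}+\frac{\gamma^2\delta_b}{\sin\delta_bb}\Big)p_b+2\,\frac{\sin\delta_cc}{\delta_c}\,p_c=0 .\label{aoseq}
\end{gather}
Here the dot is $\dd/\dd T$, and the interior metric is
\[
\dd s^2=-\frac{\gamma^2\delta_b^2\,p_c}{\sin^2\delta_bb}\,\dd T^2+\frac{p_b^2}{L_\circ^2p_c}\,\dd t^2+p_c\,\dd\Omega^2 ,
\]
with $L_\circ$ a fiducial length. Set
\[
\epsilon=\gamma\delta_b,\qquad b_0=\sqrt{1+\epsilon^2},\qquad y=\cos\delta_bb,\qquad u=(y^2-1)/\epsilon^2 .
\]
The equations give $\dot y=\frac12(b_0^2-y^2)$ and $\cos\delta_cc=\tanh2z$, where $z=T+\mathrm{const}$. Since $p_c\sin\delta_cc$ is constant, the constraint gives $p_b^2\propto-u/(1-u)^2$. After a constant rescaling of $t$, the general solution is therefore (\ref{metric}) with
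\begin{equation}\label{aosdata}
r^2=r_*^2\cosh2z,\qquad w=\frac{u}{r^2},\qquad H=\frac{2}{1-u},\qquad y=b_0\tanh\frac{b_0(z-\mu)}{2}.
\end{equation}
The integration constants are $r_*$ and $\mu$. The AOS exterior is given by the same formulas with $y>1$. Note that $u<1$ and
\begin{equation}\label{uz}
u_z=-u_\mu=y(1-u).
\end{equation}
The horizons lie at $y=\pm1$, that is, at $z_\pm=\mu\pm\tau$ with $\tau=(2/b_0)\,\mathrm{artanh}(1/b_0)$. There $H=2$ and $w_z=\pm1/r^2$, so
\begin{equation}\label{kappa}
\kappa_\pm=4\pi/A_\pm .
\end{equation}

Thus (\ref{aoseq}) has a three-parameter set of geometries, labelled by $(\epsilon,r_*,\mu)$. The prescription of \cite{aos} for $\delta_b$ and $\delta_c$ selects a curve in this set. In terms of the mass $m$ and the area gap $\Delta$, it is
\begin{equation}\label{curve}
\epsilon^2=\Big(\frac{\gamma^2\Delta}{2\pi m^2}\Big)^{1/3},\qquad r_*^2=\frac12m^2\epsilon^4,\qquad z_+=\ln\frac{4}{\epsilon^2}.
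\end{equation}
We call this curve the \emph{AOS family}. On it $\mu=z_+-\tau=O(\epsilon^2\ln\epsilon)$. Hence $A_\pm=16\pi m^2\,[1+O(\epsilon^2\ln\epsilon)]$, and this expansion can be differentiated with respect to $\ln m$. In particular, both areas increase with $m$ for macroscopic black holes.

\subsection{A balance law and its consequences}
\label{s2.2}

Let us ask whether a family of metrics (\ref{metric}), with parameter $s$, can solve one covariant theory. We assume the following.
\begin{itemize}
\item[(H1)] The Lagrangian 4-form $L$ is diffeomorphism covariant and independent of $s$. It depends on the metric, on finitely many other tensor fields, and on finitely many of their derivatives. It is smooth near the values these take on the solutions.
\item[(H2)] The solutions $\phi_s$, comprising all the fields, are invariant under $\partial_t$. They are smooth, jointly with $s$, in the diamond and in Kruskal charts around $\Sigma_\pm$.
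\end{itemize}
For a purely metric theory, (H2) holds automatically.

We need two results of Iyer and Wald \cite{iw}. Let $\theta(\phi,\delta\phi)$ be the boundary term in $\delta L$, and let $Q_\xi$ be the Noether charge 2-form of a vector field $\xi$.
\begin{itemize}
\item[(a)] Let $\phi$ be a solution with $\Lie_\xi\phi=0$, and let $\delta\phi$ solve the linearized equations. Then the 2-form $k[\delta\phi]=\delta Q_\xi-\xi\cdot\theta(\phi,\delta\phi)$, with $\xi$ held fixed, is closed. It is local and linear in $\delta\phi$.
\item[(b)] Let $\zeta$ preserve $\phi$, vanish on a space-like sphere $\Sigma$, and boost its normal plane at unit rate. Then $\oint_\Sigma Q_\zeta=S/2\pi$, where $S$ is the Wald entropy of $\Sigma$. For the Einstein-Hilbert Lagrangian, $S=A/4G$.
\end{itemize}

Fix a value of $s$ and take $\delta\phi=\partial_s\phi_s$. By (a), the number $\mathcal{E}=\oint k[\delta\phi]$ is the same on all symmetry spheres in the diamond.

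This number is also independent of the coordinates in which $\partial_s$ is taken. Indeed, an $s$-dependent change of coordinates adds $\Lie_Y\phi$ to $\delta\phi$, for some vector field $Y$. Cut $Y$ off so that it is unchanged near one sphere and vanishes near another. Since $\Lie_Y\phi$ solves the linearized equations for every $Y$, (a) shows that its contribution on the first sphere is zero.

We may therefore evaluate $\mathcal E$ in a Kruskal chart $(U,V)$ around either vertex. Orient both charts alike, with $U$ and $V$ increasing to the future and $\partial_V-\partial_U$ pointing across the diamond in the direction of $\xi$. In such a chart, every $\phi_s$ is invariant under the same boost $\zeta=V\partial_V-U\partial_U$. The diamond is the quadrant $U,V>0$ at $\Sigma_+$ and the quadrant $U,V<0$ at $\Sigma_-$. Hence $\xi=\kappa_+\zeta$ in the first chart, while $\xi=-\kappa_-\zeta$ in the second. The term $\xi\cdot\theta$ vanishes at the vertices, and (b) gives $2\pi\mathcal E=\kappa_+\,\dd S_+/\dd s=-\kappa_-\,\dd S_-/\dd s$. Thus
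\begin{equation}\label{balance}
\kappa_+\,\dd S_++\kappa_-\,\dd S_-=0 .
\end{equation}

To compare with general relativity, define $\eta_\pm=4GS_\pm/A_\pm$. If the corrections to the Einstein-Hilbert Lagrangian are negligible at a horizon, then $\eta\approx1$ there. For the AOS metrics, (\ref{kappa}) turns (\ref{balance}) into
\begin{equation}\label{eta}
\dd(\eta_++\eta_-)=-\eta_+\,\dd\ln A_+-\eta_-\,\dd\ln A_- .
\end{equation}
Both areas grow without bound along the AOS family. If both $\eta_\pm$ stayed above a positive constant, (\ref{eta}) would force $\eta_++\eta_-\to-\infty$, which is a contradiction. On a finite mass range, suppose that $|\eta_\pm-1|\le\nu<1$. Then the integral of the left side is at least $-4\nu$, while that of the right side is at most $-(1-\nu)$ times the increase of $\ln(A_+A_-)$. We have shown:

\begin{theorem}\label{t1}
Under (H1) and (H2), the two horizons obey (\ref{balance}), so their entropies cannot both increase along the family. For the AOS family, $\eta_+$ and $\eta_-$ cannot both be bounded below by a positive constant for all large $m$. If $|\eta_\pm-1|\le\nu<1$ on a range $m_1\le m\le m_2$ of macroscopic masses, then
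\[
\frac{(A_+A_-)(m_2)}{(A_+A_-)(m_1)}\le\exp\frac{4\nu}{1-\nu}.
\]
\end{theorem}

Since $A_+A_-$ grows as $m^4$, a theory that is within $10\%$ of general relativity at both horizons can follow the AOS family only while the mass changes by about $12\%$.

\subsection{Comparison with earlier investigations}
\label{s2.3}

First laws for inner horizons are well known \cite{inner}, and (\ref{balance}) has the same origin. What is special here is that the second horizon is macroscopic and lies at low curvature. Quantum corrections cannot be invoked there to reverse the dependence of entropy on area.

The theorem is therefore not specific to \cite{aos}. It applies to the families of \cite{cs}, and to the two-mass geometries of \cite{bmm} once an increasing relation between the masses is imposed. For reflection symmetric families such as those of \cite{abv,sv}, one has $\kappa_+=\kappa_-$, and so $S_++S_-$ must be independent of the mass.

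There is no conflict with \cite{abv,zc,bcr,mazza}. Rather, any action obtained for such a family by those methods must either violate (H1) or (H2) somewhere on the closed diamond, or differ strongly from general relativity at one horizon. For example, the action of \cite{zc} uses the area radius as its basic scalar, and the gradient of that scalar vanishes on $\T$. It is also suggestive that the far side of the bounce in the second paper of \cite{zlmy} has negative mass. An earlier obstruction to covariance \cite{boj} concerns specific holonomy modifications, whereas (H1) places no restriction on the form of the Lagrangian.

Fields that violate (H2) are not covered. These include mimetic clocks \cite{mimetic} and gauge potentials. We now turn to the second possibility.

\section{A covariant action}
\label{s3}

Section \ref{s3.1} introduces a class of actions and Section \ref{s3.2} solves their spherical sector. Section \ref{s3.3} specializes to the AOS equations.

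\subsection{The underlying framework}
\label{s3.1}

Split the parameters in (\ref{metric}) into one number $\mu$ and a list $q=(q_i)$. Suppose that we are given smooth functions
\[
r(z,q)>0,\qquad H(z,\mu,q)>0,\qquad w(z,\mu,q),\qquad X(z,q)
\]
on an open set $\cO$ of values of $(z,\mu,q)$, such that
\begin{equation}\label{cond}
4+HX_zw_\mu=0\qquad\text{wherever } w=0 .
\end{equation}
This condition implies that $w_\mu\neq0$ on the zero set of $w$. By Hadamard's lemma, the quotient
\begin{equation}\label{P}
P=\frac{4/H+X_zw_\mu}{w}
\end{equation}
is then smooth on all of $\cO$.

We now drop all symmetry. The fields are the metric, scalars $z,\mu,q_i$ with values in $\cO$, multipliers $\lambda_1,\lambda_2,W_i^a$, and a field $\cD$ of space-like 2-planes, which need not be integrable. All of them are varied. Let $\Pi$ be the orthogonal projector onto $\cD$, let $N=g-\Pi$, and define
\begin{gather*}
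\cR_\perp=N^{ac}N^{bd}R_{abcd},\qquad n^a=N^a{}_b\,\Pi^{cd}\nabla_c\Pi_d{}^b,\\
\cK=\tfrac12\Pi^{ac}\Pi^{bd}R_{abcd}+\tfrac14n^an_a .
\end{gather*}
If $g$ is spherically symmetric and $\cD$ is tangent to the spheres, then $\cR_\perp=\cR$ and $n_a=-2\nabla_aR/R$, and the Gauss equation gives $\cK=1/R^2$. The action is
\begin{align}
I=\frac{1}{16\pi G}\int\!\dd^4x\sqrt{-g}\,\Big[&R_{(4)}+F_1\cR_\perp+F_2\,\nabla\mu\cdot\nabla z+F_3\nonumber\\
&+\lambda_1\big((\nabla z)^2-w\big)+\lambda_2\big(r^2\cK-1\big)+W_i^a\nabla_aq_i\Big],\label{action}
\end{align}
with coefficients
\begin{equation}\label{F}
F_1=\frac{X}{r^2}-1,\qquad F_2=\frac{P}{r^2},\qquad F_3=\frac{X_zw_z+2X_{zz}w-2-2r_z^2w}{r^2}.
\end{equation}
This Lagrangian is local, covariant and smooth. No curvature invariant or gradient appears in a denominator.

Several ingredients have precedents. The last term is the device of \cite{ht} for turning a coupling into a conserved charge, with $W^a$ dual to a 3-form potential. An additional gauge field also produced the action for the exact string black hole \cite{grumiller}, an analogy already drawn in \cite{review}. Curvatures of 2-planes were used to lift spherical actions in \cite{liu}, and dynamical regularization scales were explored in \cite{crm}.

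\subsection{The spherical sector}
\label{s3.2}

In an $SO(3)$ invariant configuration, $\cD$ is necessarily tangent to the spheres. Its Euler-Lagrange expression is a linear map between the tangent and normal planes of a sphere. It is invariant under the isotropy rotations and therefore vanishes. Because $SO(3)$ is compact, the remaining equations are those of the reduced action \cite{palais}.

Write $\simeq$ for equality up to total derivatives and terms linear in the constraints $R-r$, $(\nabla z)^2-w$, $\nabla q_i$ or their derivatives. After integration by parts, such terms only redefine the multipliers.

The $\lambda_2$ equation sets $R=r$, and the $R$ equation then determines $\lambda_2$. The $W_i$ equations make the $q_i$ constant. The $q_i$ equations prescribe the divergences of the $W_i$, and can always be solved on a non-compact orbit space. We may thus set $R=r$ and treat $q$ as a parameter. Using $R^2R_{(4)}\simeq r^2\cR+2+2r_z^2w$ and writing $\chi=(\nabla z)^2$, we obtain
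\begin{equation}\label{red}
I\simeq\frac{1}{4G}\int\!\dd^2x\sqrt{-h}\,\Big[X\cR+P\,\nabla\mu\cdot\nabla z+X_zw_z+2X_{zz}w+\lambda(\chi-w)\Big].
\end{equation}
From here on, derivatives in the reduced action refer to $h$.

\emph{Away from horizons.} A unit vector field $e$ in two dimensions satisfies
\[
\nabla_a\big(e^b\nabla_be^a-e^a\nabla_be^b\big)=\tfrac12(e\cdot e)\,\cR .
\]
Taking $e$ along $\nabla z$ gives $\cR=\nabla_a[(\nabla^a\chi-2\nabla^az\,\Box z)/\chi]$. Hence, where $w\ne0$,
\[
X\cR\simeq-X_z\Big(\frac{\nabla z\cdot\nabla\chi}{\chi}-2\Box z\Big)\simeq-\frac{X_zw_\mu}{w}\,\nabla\mu\cdot\nabla z-X_zw_z-2X_{zz}w .
\]
By (\ref{P}), the bracket in (\ref{red}) reduces to $4\nabla\mu\cdot\nabla z/(Hw)+\lambda(\chi-w)$. Lagrangians of this form, with the area radius in place of $z$, appear in \cite{kmt,zc}.

Next, trade the three components of $h$ for $\chi$ and a 1-form $\alpha$ by writing
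\[
h=-H^2\chi\,\alpha^2+\dd z^2/\chi .
\]
The volume form is $H\alpha\wedge\dd z$, and its product with $\nabla\mu\cdot\nabla z$ is $H\chi\,\alpha\wedge\dd\mu$. The $\lambda$ equation sets $\chi=w$, and the $\chi$ equation determines $\lambda$. What remains is
\begin{equation}\label{bf}
I\simeq\frac1G\int\alpha\wedge\dd\mu .
\end{equation}
Its equations are $\dd\mu=0$ and $\dd\alpha=0$. Setting $\alpha=\dd t$, we recover (\ref{metric}). Nothing in this argument requires $r_z\neq0$, so it holds across $\T$.

\emph{At horizons.} Fix $\mu$ and $q$, and extend $h$ and $z$ through the simple zeros of $w$ using Kruskal charts. The $\mu$ equation of (\ref{red}) has the form $\lambda w_\mu=$ (a smooth expression in $h,z,\mu$). Since $w_\mu\neq0$ near $w=0$, the multiplier $\lambda$ extends smoothly. All the equations hold on a dense set, and so by continuity they hold everywhere, including the bifurcation spheres.

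As a check, the Wald entropy of (\ref{action}) is $S=(1+F_1)A/4G=\pi X/G$. At fixed $q$ a horizon moves by $\dd z_\pm=-w_\mu\,\dd\mu/w_z$, and (\ref{cond}) gives
\[
\kappa_+\dd S_+=-\kappa_-\dd S_-=2\pi\,\dd\mu/G ,
\]
in agreement with (\ref{balance}).

When $q$ varies, it is $W^a$ that escapes (H2). Its equation has the form $\nabla_aW^a=j(z)$. A static $W^a$ that is smooth at both vertices has $W^z=0$ at $z_\pm$. This would require $\int_{z_-}^{z_+}Hr^2j\,\dd z=0$, which the field equations do not impose.

\subsection{The AOS equations}
\label{s3.3}

Take $q=(\epsilon,r_*)$, with $r,H,w$ given by (\ref{aosdata}). Let
\[
X=r_*^2\,|\sinh2z|\qquad\text{for }|z|\ge1,
\]
with any fixed smooth interpolation of $X/r_*^2$ in between. Let $\cO$ be defined by $\epsilon,r_*>0$ and $|\mu|<\tau-1$. Then $z_+>1$ and $z_-<-1$, and every macroscopic member of the AOS family lies in $\cO$. At $z_\pm$ we have $H=2$, $X_z=\pm2r^2$ and, by (\ref{uz}), $w_\mu=\mp1/r^2$. Thus (\ref{cond}) holds.

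It remains to check the Einstein limit. Consider either of the regions where $|z|>1$ and $y$ has the sign of $z$. These contain the horizons and the exteriors. Substituting in (\ref{F}), and using (\ref{uz}) and $|y|-1=\epsilon^2u/(1+|y|)$, we find
\begin{equation}\label{Faos}
\begin{gathered}
F_1=\sqrt{1-r_*^4/r^4}-1,\qquad F_2=-\frac{2\epsilon^2(1-u)}{1+|y|},\\
r^2F_3=\frac{2\epsilon^2u(1-u)}{1+|y|}-2uF_1^2 .
\end{gathered}
\end{equation}
All three coefficients tend to zero as $\epsilon\to0$ and $r_*/r\to0$ at fixed $r$ and $u$. The factor $\dd\mu=\dd z-\dd u/[y(1-u)]$ stays finite in this limit. What survives is the Einstein-Hilbert action with the \emph{same} $G$ on both sides, plus constraints that define the auxiliary scalars. On the AOS family, $\eta_\pm=|\tanh2z_\pm|=1-O(\epsilon^8)$. We summarize:

\begin{theorem}\label{t2}
Suppose that (\ref{cond}) holds. In every connected, spherically symmetric vacuum solution of (\ref{action}) with $w\neq0$ on a dense set, $\mu$ and $q$ are constant, and the metric is locally (\ref{metric}) where $w\ne0$. Conversely, each metric (\ref{metric}) with data in $\cO$, extended through the simple zeros of $w$, is a solution.

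With the choices of this subsection, these are exactly the interior and exterior metrics of the AOS equations (\ref{aoseq}) with $|\mu|<\tau-1$. The action is smooth on $\T$ and on both horizons, and has an Einstein limit on both sides of $\T$.
\end{theorem}

A single charge suffices to contain the AOS family: let $\epsilon$ and $r_*$ be the functions (\ref{curve}) of one variable $q$ in place of $m$. By Theorem \ref{t1}, the charge cannot be traded for static, regular fields.

\section{An extension with Schwarzschild exteriors}
\label{s4}

The action of Section \ref{s3.3} inherits the asymptotic behavior of the AOS metric, in which the norm of the static Killing field diverges at infinity \cite{review}. We now choose data for which this does not happen, and then add matter.

\subsection{Geometry and the Einstein limit}
\label{s4.1}

Fix a length $\ell$, to be thought of as of order $\sqrt\Delta$. Fix also a smooth, even, convex function $\sigma$ with $\sigma(x)=|x|$ for $|x|\ge1$ and $\sigma''(0)>0$. Then $|\sigma'|\le1$, the derivative $\sigma'$ vanishes only at $0$, and $0<\sigma\le1$ on $[-1,1]$. With one charge $q>0$, set
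\begin{equation}\label{new}
\begin{gathered}
r_0=(\ell^2q)^{1/3},\qquad r=r_0\,\sigma(z/r_0),\\
w=1-\frac{2(q+\mu r_z)}{r},\qquad H=1,\qquad X=r^2 .
\end{gathered}
\end{equation}
Write $M_\pm=q\pm\mu$, and let $\cO$ be the set where $M_\pm>r_0/2$.

In the core $|z|\le r_0$ we have $q+\mu r_z>r_0/2\ge r/2$, so $w<0$. For $\pm z\ge r_0$ we have
\[
r=|z|,\qquad w=1-2M_\pm/r .
\]
The two sides are thus exactly Schwarzschild, with masses $M_+$ and $M_-$ and horizons at $z_\pm=\pm2M_\pm$. For $\mu=0$ the horizon areas are exactly equal. Since $X_zw_\mu=-4r_z^2$, condition (\ref{cond}) holds.

At $z=0$ we have $\dd r=0$, so both null expansions vanish, and $w<0$, so the surface is space-like. Elsewhere in the diamond $\nabla r$ is time-like, and $r$ decreases to the future for $z>0$ and increases for $z<0$. Hence $z=0$ is a transition surface $\T$. Its radius $\sigma(0)(\ell^2q)^{1/3}$ scales with the mass as in \cite{aos}.

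Using $rw_z=(1-w)r_z-2\mu r_{zz}$, the coefficients (\ref{F}) become
\begin{equation}\label{Fnew}
F_1=0,\qquad F_2=\frac{4(1-r_z^2)}{r^2w},\qquad F_3=\frac{4r_{zz}(rw-\mu r_z)-2(1-r_z^2)}{r^2}.
\end{equation}
They vanish identically for $|z|\ge r_0$.

This has a consequence that needs no symmetry. Consider any solution in the region $|z|>r_0$, possibly with minimally coupled matter. The $\mu$ equation reads $\lambda_1w_\mu=0$, so $\lambda_1=0$. The $z$ equation then reads $\lambda_2z\cK=0$, so $\lambda_2=0$. Since also $\nabla q=0$, the metric equation is exactly Einstein's.

Conversely, take a solution of Einstein's equations, a plane field with $\cK>0$, and a constant $q$. Define $z$ and $\mu$ by the two constraints. This gives a solution with vanishing multipliers, provided the values lie in $\cO$ and $|z|>r_0$. That is an open condition. The theory therefore contains all sufficiently small non-spherical vacuum perturbations of compact portions of either exterior.

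\subsection{Accretion}
\label{s4.2}

The constraints $R=r$, $(\nabla z)^2=w$ and $\nabla q=0$ are unaffected by minimally coupled matter. At $z=0$, moreover, $w$ is negative and independent of $\mu$. So in any spherically symmetric solution that reaches $z=0$, that surface is space-like and both expansions vanish on it.

For ingoing null dust we can find the full solution. Let $\mu(v)$ be any smooth function with values allowed by $\cO$, and consider
\begin{equation}\label{vaidya}
\begin{gathered}
\dd s^2=-w(z,\mu(v),q)\,\dd v^2+2\,\dd v\,\dd z+r^2\dd\Omega^2,\\
T^{ab}=\varrho\,l^al^b,\qquad l=-\partial_z .
\end{gathered}
\end{equation}
Where $w\neq0$, replace $\alpha$ by $\omega=\alpha+\dd z/w$. Then $h=-w\,\omega^2+2\,\omega\,\dd z$. At fixed $q$ the form $\dd z\wedge\dd\mu/w$ is a total derivative, so (\ref{bf}) becomes $G^{-1}\int\omega\wedge\dd\mu$. For (\ref{vaidya}) we have $\omega=\dd v$ and $\omega(l)=0$.

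The matter action varies by $\frac12\int\sqrt{-g}\,T^{ab}\delta g_{ab}$. Variations of $z$ and $\mu$ change $h$ only by terms containing a factor $\omega$, and there is no angular stress. They therefore yield only $\dd\omega=0$, which holds. The variation of $\omega$ gives
\[
\delta I_{\rm total}=\int\big(4\pi r^2\varrho-\mu_v/G\big)\,\delta\omega(\partial_z)\;\dd v\wedge\dd z .
\]
Hence the field equations are satisfied precisely when
\begin{equation}\label{flux}
\varrho=\frac{\mu_v}{4\pi Gr^2}.
\end{equation}
This dust is conserved, because $l$ is geodesic and $r^2\varrho$ depends only on $v$. Since matter does not couple to $\mu$, the argument of Section \ref{s3.2} extends the solution across $w=0$.

Dust of positive energy raises $M_+$ and lowers $M_-$ by the same amount. This is the physical content of (\ref{balance}): radiation that falls into the black hole crosses $\T$ and is \emph{emitted} by the anti-trapped region. Vaidya-type bounces have been studied as prescribed metrics in \cite{sv}, and the passage of particles through a bounce in \cite{hly}. Here the metric solves the field equations with ordinary null dust as its only source.

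\subsection{Curvature bounds and completeness}
\label{s4.3}

The Riemann tensor of (\ref{vaidya}) is determined by $\cR=-w_{zz}$, by $(1-r_z^2w)/r^2$, and by
\begin{equation}\label{hess}
\frac{\nabla_a\nabla_br}{r}=\frac{r_{zz}}{r}\,\partial_az\,\partial_bz+\frac{r_z}{2r}\big(w_zh_{ab}+w_v\,\partial_av\,\partial_bv\big),
\end{equation}
where $w_v=-2\mu_vr_z/r$. With $\beta^2=1+|w|$, consider the normalized null vectors
\[
e_1=-\beta\,\partial_z,\qquad e_2=\beta^{-1}\big(\partial_v+\tfrac12w\,\partial_z\big),
\]
completed by an orthonormal pair on the sphere. They satisfy $|\dd z(e_i)|^2\le1+|w|$ and $|\dd v(e_i)|\le1$. Every frame component of the Riemann tensor is thus bounded by a numerical multiple of
\begin{equation}\label{sum}
|w_{zz}|+\frac{|1-r_z^2w|}{r^2}+(1+|w|)\frac{r_{zz}}{r}+\frac{|w_z|}{r}+\frac{|\mu_v|}{r^2}.
\end{equation}

Outside the core, the first four terms add up to $8M_\pm/r^3\le16q/r_0^3$. Inside it, $r\ge\sigma(0)r_0$ and $r_{zz}=O(1/r_0)$. Because $|\mu|<q$ and $r_0<2q$, we also have $\partial_z^jw=O(q/r_0^{j+1})$ for $j=0,1,2$. The first four terms are again $O(q/r_0^3)$. Since $q/r_0^3=\ell^{-2}$ and $r_0^{-2}<2\ell^{-2}$, the frame components satisfy
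\begin{equation}\label{bound}
|R_{abcd}|\le C\Big(\frac{1}{\ell^2}+\frac{|\mu_v|}{r_0^2}\Big)\le\frac{C\,(1+2|\mu_v|)}{\ell^2},
\end{equation}
with $C$ depending only on $\sigma$. This bounds every polynomial invariant of the Riemann tensor, uniformly in both masses.

On $\T$ we have $r_z=0$ and $w_{zz}=2qr_{zz}/r^2$. The Kretschmann scalar there is
\begin{equation}\label{kret}
w_{zz}^2+\frac{8r_{zz}^2w^2}{r^2}+\frac{4}{r^4}
=\frac{36\,\sigma''(0)^2}{\sigma(0)^4\,\ell^4}\Big[1+O\big((\ell/q)^{2/3}\big)\Big].
\end{equation}
It is exactly independent of $\mu$ and of the accretion rate.

Finally, extend a vacuum solution through all its horizons by the usual gluing of blocks \cite{walker}. A causal geodesic with energy $E$ and angular momentum $J$ obeys
\[
\dot z^2=E^2-wB,\qquad \ddot z=-\tfrac12(wB)_z,\qquad B=\varsigma+J^2/r^2 .
\]
The dot is now the affine derivative, with $\varsigma=1$ for time-like and $\varsigma=0$ for null geodesics. The function $(wB)_z$ is bounded, so $z$ and $\dot z$ have finite limits at any finite value of the affine parameter. The angular velocity is bounded as well. There are three cases.
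\begin{itemize}
\item[(i)] If the limit of $w$ is non-zero, then $\dot t=E/w$ is bounded.
\item[(ii)] If $w\to0$ and $E\ne0$, then $\dot z\to\mp E$. The Eddington-Finkelstein coordinate $t\pm\int\dd z/w$ has derivative $(E\pm\dot z)/w=B/(E\mp\dot z)$, which is bounded.
\item[(iii)] If $w\to0$ and $E=0$, there are two possibilities. For $B=0$ the geodesic is a horizon generator, on which $U$ or $V$ is an affine parameter. For $B>0$ it approaches a vertex along a time-like straight line in the Kruskal plane, with bounded speed $\sqrt B$.
\end{itemize}
In each case the geodesic converges with bounded velocity in a regular chart, and can be continued. Collecting the results of this section:

\begin{theorem}\label{t3}
For the data (\ref{new}), the smooth covariant action (\ref{action}) has the following properties.
\begin{enumerate}
\item Every solution obeys Einstein's equations where $|z|>r_0$, with no symmetry assumed.
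\item The spherical vacuum solutions of Theorem \ref{t2} are labelled by two masses $M_\pm>r_0/2$, which may be equal. They are exactly Schwarzschild outside the core, contain a space-like transition surface, and have causally geodesically complete extensions.
\item Equations (\ref{vaidya}) and (\ref{flux}) give a smooth solution for any profile of null dust that keeps $M_\pm>r_0/2$. The transition surface persists and $M_++M_-$ is constant.
\item All these spherical solutions obey the mass independent bound (\ref{bound}), and their Kretschmann scalar on $\T$ is (\ref{kret}).
\end{enumerate}
\end{theorem}

\section{Discussion}
\label{s5}

The covariance question of \cite{review} has a two-part answer. The AOS effective equations do follow from a four-dimensional action with an Einstein limit on both sides of the bounce. But the rule that ties the quantum parameters to the mass is then a choice of integration constants. It cannot be the field equation of a theory that has this limit and only static, regular fields. This gives a covariant reason for a feature familiar from Hamiltonian treatments, where the quantum parameters enlarge the phase space \cite{aos} or the two masses appear as independent observables \cite{bmm}.

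Once a charge is admitted, the attractive features of the AOS geometry are compatible with standard asymptotics and with accretion. To our knowledge, (\ref{action}) is the first action for such a bounce that is smooth through the transition surface and reduces to general relativity on both sides. It also shows that equality of the two horizon areas is not preserved by accretion. What is preserved is the sum of the masses, and with it the area of $\T$. That area could not have varied in any case, since the vanishing of both expansions on $\T$ means that $\dd R=0$ there.

Let us conclude with the limitations. The actions were built to fit the geometries. They are not unique, and they have not been derived from loop quantum gravity. They are defined on an open set of field values that excludes horizons inside the core. We have not studied the well-posedness or stability of non-spherical perturbations where the correction terms are non-zero. As in \cite{aos}, the anti-trapping horizon is a Cauchy horizon, and its stability under late-time tails is a separate problem. Finally, neutral matter cannot create the charge $q$. Our solutions therefore describe eternal black holes and accretion onto them, rather than formation from a regular center. A treatment of collapse along these lines would need a source for $q$, and it would be interesting to know whether quantum geometry provides one.

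\end{document}
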